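\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Sch}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\cc}{\mathbf c}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\expo}{\e^{-1/(Ch)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}

\title[Eyring--Kramers law for general collision operators]{Eyring--Kramers law for linear Boltzmann equations with general collision operators}
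\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear Boltzmann equation with a confining Morse potential at low temperature. We compute the asymptotics of all its exponentially small eigenvalues for coercive collision operators that have a scaling limit at the saddle points, including the hard sphere operator. The collision operator need not be pseudo-differential or self-adjoint, and the potential need not be generic. For smooth collision operators we obtain complete expansions without any analyticity. The proof combines hypocoercivity with an exact reduction to the low-lying eigenspaces of the Witten Laplacians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
This paper deals with the limit $h\to0$ in the linear Boltzmann equation
\begin{equation}\label{boltz}
h\partial_tu+v\cdot h\partial_xu-\partial_xV\cdot h\partial_vu+\mathcal Q_hu=0,\qquad (x,v)\in\R^{2d}.
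\end{equation}
The unknown is the density of a population of particles that move in the potential $V$ and collide with a background at temperature $h$. The collisions are described by the linear operator $\mathcal Q_h$. Set
$$\mu_h(v)=(2\pi h)^{-d/4}\e^{-v^2/4h},\qquad \mathcal M_h=\e^{-V/2h}\mu_h,$$
so that $\mathcal M_h^2$ is the equilibrium. For $f=\mathcal M_h^{-1}u$, equation \eqref{boltz} reads $h\partial_tf+P_hf=0$ in $L^2(\R^{2d})$, with
$$P_h=X_0^h+Q_h,\qquad X_0^h=v\cdot h\partial_x-\partial_xV\cdot h\partial_v,\qquad Q_h=\mathcal M_h^{-1}\mathcal Q_h\mathcal M_h .$$
When $V$ has several wells, the long time behavior is governed by exponentially small eigenvalues of $P_h$. An asymptotic formula for them, prefactor included, is called an Eyring--Kramers law.

For differential operators such laws are well established. The small eigenvalues of the Witten Laplacian were counted by Helffer and Sj\"ostrand \cite{HS} and computed in \cite{BGK,HKN}. Michel \cite{Mi} removed the genericity assumptions on the potential. Kramers--Fokker--Planck operators were treated by supersymmetry in \cite{HHS}, and general Fokker--Planck operators by Gaussian quasimodes in \cite{LM,BLM}. See \cite{De,WZ} for recent results on more degenerate diffusions.

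Less is known when $Q_h$ is non local. Robbe localized the small spectrum for the linear relaxation (BGK) and mild relaxation models \cite{Ro1,Ro2}. The works closest to ours are two papers by Normand, both stated for generic potentials. In \cite{No1} he obtains complete expansions when $Q_h$ is a factorized pseudo-differential operator whose symbol is analytic in a strip. Analyticity is what allows him to compute the action of $Q_h$ on a Gaussian quasimode. In \cite{No2} he obtains the leading term for the BGK operator, using a superposition of Gaussian quasimodes designed for that model. Neither result covers, for instance, the hard sphere operator.

We have three aims. The first is to prove an Eyring--Kramers law under structural assumptions only. These hold for the operators of \cite{No1,No2}, but also for hard spheres, for kernels without detailed balance and for fractional Fokker--Planck operators. The second is to obtain the complete expansions of \cite{No1} without analyticity. The third is to remove the genericity assumption from both results. Along the way, the spectral gap of order $h^2$ found in \cite{No1} is improved to order $h$.

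We do not construct exponentially accurate quasimodes for $P_h$. We show instead that the small spectrum of $P_h/h$ is exactly the spectrum of a matrix $K^*ZK$. Here $K$ is the Witten differential, restricted to the low-lying eigenfunctions of the Witten Laplacian. It carries all the exponentially small quantities and does not depend on $Q_h$. The operator $Z$ is bounded, and we only need it on the low-lying $1$-forms, which concentrate at the saddle points. No exponential weight ever has to be commuted with $Q_h$.

\subsection{Setting and main results}
We write $\Sch$ for the Schwartz space and $C$ for positive constants independent of $h$. A function $z(h)$ has a \emph{classical expansion} if $z(h)=\sum_{k<n}z_kh^k+O(h^n)$ for every $n$. The potential is as in \cite{No1}.

\begin{hypo}\label{hV}
The function $V:\R^d\to\R$ is smooth, Morse and bounded from below. Its derivatives of order at least $2$ are bounded, and $|\partial_xV|\geq1/C$ outside a compact set. It has $n_0\geq2$ local minima.
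\end{hypo}

It follows that $V(x)\geq|x|/C-C$. Let $\U^{(k)}$ be the finite set of critical points of index $k$. For a critical point $\cc$ we set $\mathcal V_\cc=\Hess_\cc V$ and $D_\cc=|\det\mathcal V_\cc|$. For $\s\in\U^{(1)}$, we denote by $-\omega_\s^2$ the negative eigenvalue of $\mathcal V_\s$, with $\omega_\s>0$, and by $\xi_\s$ an associated unit eigenvector.

Let $b_h=h\partial_v+v/2$ and let $H_0=b_h^*\cdot b_h$ be the harmonic oscillator in velocity. We put $b=h^{-1/2}b_h$ and $N=b^*\cdot b=H_0/h$. The spectrum of $N$ is $\N$. Let $\Pi_h$ and $\Pi_h'$ be the orthogonal projections on $\Ker N=\mu_hL^2(\R^d_x)$ and on $\Ker(N-1)$.

\begin{hypo}\label{hQ}
The linear map $Q_h:\Sch(\R^{2d})\to L^2(\R^{2d})$ commutes with complex conjugation. There is $C_0>0$ such that, for $h$ small and $u\in\Sch$:
\begin{enumerate}[label=\alph*)]
\item $Q_h\Pi_hu=\Pi_hQ_hu=0$;
\item $\re\langle Q_hu,u\rangle\geq C_0^{-1}h\|(1-\Pi_h)u\|^2$;
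\item $\|\Pi_h'Q_hu\|\leq C_0h\|u\|$;
\item the closure $P_h$ of $(X_0^h+Q_h,\Sch)$ is maximal accretive.
\end{enumerate}
\end{hypo}

Item a) says that collisions preserve local equilibria and mass. Item b) is microscopic coercivity, and c) bounds the transfer of momentum. Item d) is well-posedness, and follows from b) if $Q_h$ is bounded.

For $\s\in\U^{(1)}$, consider the unitary dilation and the linearized transport operator
$$U_\s\phi(x,v)=h^{-d/2}\phi\Big(\frac{x-\s}{\sqrt h},\frac v{\sqrt h}\Big),\qquad X_\s=v\cdot\partial_x-\mathcal V_\s x\cdot\partial_v .$$
In the rescaled variables, $b$ and $N$ are always understood with $h=1$.

\begin{hypo}\label{hlim}
For every $\s\in\U^{(1)}$ and $\phi\in\Sch$, the limit
$$Q_\s\phi=\lim_{h\to0}h^{-1}U_\s^{-1}Q_hU_\s\phi$$
exists in $L^2$, and the closure $P_\s$ of $(X_\s+Q_\s,\Sch)$ is maximal accretive.
\end{hypo}

The next assumption is only used for complete expansions. Let $\mathcal R\phi(x,v)=\phi(-x,-v)$.

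\begin{hypo}\label{hexp}
For every $\s\in\U^{(1)}$:
\begin{enumerate}[label=\alph*)]
\item There are linear maps $Q_{\s,k}:\Sch\to\Sch$ with $\mathcal RQ_{\s,k}=(-1)^kQ_{\s,k}\mathcal R$ such that, for each $\phi\in\Sch$ and each $n$,
$$h^{-1}U_\s^{-1}Q_hU_\s\phi=\sum_{k<n}h^{k/2}Q_{\s,k}\phi+O_{L^2}(h^{n/2}).$$
\item We have $Q_\s=\mathrm{Id}\otimes q_\s$, where $q_\s$ is continuous on $\Sch(\R^d_v)$ and commutes with the spectral projections of $N$. Moreover $\re Q_\s\geq\varphi(N)$ for some $\varphi:\N\to\R_+$ tending to $+\infty$.
\end{enumerate}
\end{hypo}

The following lemma is proved in Appendix \ref{appex}. In it, $\mathrm{Op}_h$ is the Weyl quantization in $v$, with dual variable $\eta$, and $S^0(\langle(v,\eta)\rangle^{-2})$ is the class of smooth functions of $(x,v,\eta)$ whose derivatives are all $O(\langle(v,\eta)\rangle^{-2})$.

\begin{lem}\label{examples}
Under Hypothesis \ref{hV}, the following operators satisfy Hypotheses \ref{hQ} and \ref{hlim}.
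\begin{enumerate}[label=\textup{(\Alph*)}]
\item $Q_h=b_h^*\cdot\mathrm{Op}_h(M^h)b_h$, where the matrix $M^h\sim\sum h^nM_n$ in $S^0(\langle(v,\eta)\rangle^{-2})$ is real, symmetric and even in $\eta$, and $M_0\geq C^{-1}\langle(v,\eta)\rangle^{-2}$. Here $Q_\s=b^*\cdot M_0(\s,0,0)b$, and Hypothesis \ref{hexp} holds.
\item $Q_h=\varrho(H_0)$, where $C^{-1}t\langle t\rangle^{-1}\leq\varrho(t)\leq Ct\langle t\rangle^C$ on $\R_+$ and $\varrho$ is differentiable at $0$. Here $Q_\s=\varrho'(0)N$. Hypothesis \ref{hexp} holds if $\varrho$ is smooth on some interval $[0,\delta]$.
\item $Q_h=h\varphi(H_0/h)$, where $\varphi(0)=0$ and $C^{-1}\leq\varphi(k)\leq Ck^C$ for $k\geq1$. Here $Q_\s=\varphi(N)$. Hypothesis \ref{hexp} holds if $\varphi(k)\to+\infty$.
\item $Q_h=h\,\tau_h\,q(x)\,\tau_h^{-1}$, where $\tau_hu(v)=h^{-d/4}u(v/\sqrt h)$ and $q(x)=\nu(x,v)-\mathcal K(x)$. We assume that $\nu$ is continuous with $0\leq\nu\leq C\langle v\rangle^C$, that $\mathcal K(x)$ is a bounded and strongly continuous family of real operators on $L^2(\R^d_v)$, and that
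$$q(x)\mu_1=q(x)^*\mu_1=0,\qquad\re q(x)\geq C^{-1}(1-\Pi_1).$$
Here $Q_\s=q(\s)$.
\end{enumerate}
\end{lem}

Class (A) is the class of \cite{No1} with the analyticity assumption deleted. Class (C) contains the BGK operator $h(1-\Pi_h)$ of \cite{No2} and the operators $h^{1-\beta}H_0^\beta$, $\beta>0$. Class (D) contains the linear Boltzmann operator for hard spheres, scaled so that the collision frequency at thermal speed is of order one. The boundedness of its gain term and its spectral gap can be found in \cite{AL,LMT}.

We begin with a rough localization of the small spectrum, proved in Section \ref{secrough}.

\begin{thm}\label{rough}
Assume Hypotheses \ref{hV} and \ref{hQ}. There is $c>0$ such that, for $0<\tilde c\leq c$ and $h$ small enough, the spectrum of $P_h$ in $\{\re z\leq ch\}$ consists of $n_0$ eigenvalues, counted with algebraic multiplicity. They are all $O(\expo)$. One of them is the simple eigenvalue $0$, and the others have positive real part. Moreover $(P_h-z)^{-1}=O(h^{-1})$ for $\re z\leq ch$ and $|z|\geq\tilde ch$.
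\end{thm}

These eigenvalues will be described by a weighted graph with vertex set $\U^{(0)}$ and edge set $\U^{(1)}$. For $\s\in\U^{(1)}$, choose any local minimum $\m_\pm(\s)$ in the connected component of $\{V<V(\s)\}$ that contains $\s\pm t\xi_\s$ for small $t>0$. These are the endpoints of the edge $\s$; they may coincide. For $\zeta:\U^{(0)}\to\C$ we put
$$\delta\zeta(\s)=\zeta(\m_+(\s))-\zeta(\m_-(\s)).$$
Fix $r>0$ small. For $\m\in\U^{(0)}$, let $\chi_\m\in\mathcal C_c^\infty(B(\m,r);[0,1])$ be equal to $1$ near $\m$, and set
$$w_\m=(2\pi h)^{-d/2}\int\chi_\m^2\e^{-V/h}\,\D x .$$
By Laplace's method, $w_\m\e^{V(\m)/h}$ has a classical expansion with first term $D_\m^{-1/2}$. Let $\ell^2(w)$ be the space of functions on $\U^{(0)}$ with $\|\zeta\|^2=\sum w_\m|\zeta(\m)|^2$. Given positive numbers $\alpha_\s(h)$, define the self-adjoint operator $\mathcal L_h$ on $\ell^2(w)$ by
\begin{equation}\label{graph}
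\langle\mathcal L_h\zeta,\zeta\rangle=\sum_{\s\in\U^{(1)}}\kappa_\s|\delta\zeta(\s)|^2,\qquad \kappa_\s=\frac{\alpha_\s(h)}{2\pi}D_\s^{-1/2}\e^{-V(\s)/h}.
\end{equation}
Its eigenvalues are denoted by $0=\Lambda_1\leq\dots\leq\Lambda_{n_0}$. We also need the unit vector
$$e_\s(x,v)=(2\pi)^{-d/2}D_\s^{1/4}\,(\xi_\s\cdot v)\,\e^{-(|\mathcal V_\s|x\cdot x+v^2)/4}.$$

To compare with \cite{No1,No2}, we recall the usual labeling of the minima (see \cite{HKN,HHS} or \cite[Section 3.1]{No1}). A saddle point $\s$ is \emph{separating} if $\m_\pm(\s)$ lie in different components of $\{V<V(\s)\}$. The labeling selects a global minimum $\underline\m$ and sets $E(\underline\m)=\R^d$. To every other minimum $\m$ it attaches a level $\sigma(\m)$, the component $E(\m)$ of $\{V/2<\sigma(\m)\}$ containing $\m$, the non empty set $\mathbf j(\m)$ of separating saddle points on $\partial E(\m)$, and the height $S(\m)=\sigma(\m)-V(\m)/2$. We call $V$ \emph{generic} if each $\m$ is the only global minimum of $V$ on $E(\m)$ and the sets $\mathbf j(\m)$ are pairwise disjoint. This is the assumption made in \cite{No1,No2}.

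Our main result is proved in Section \ref{secvp}, after the preparations of Sections \ref{secquasi} and \ref{secmodel}.

\begin{thm}\label{main}
Assume Hypotheses \ref{hV}, \ref{hQ} and \ref{hlim}. Then each $P_\s$ is invertible and
\begin{equation}\label{alpha}
\alpha_\s:=\omega_\s^2\,\langle P_\s^{-1}e_\s,e_\s\rangle>0 .
\end{equation}
There are positive functions $\alpha_\s(h)\to\alpha_\s$ and $\varepsilon_h\to0$, and a numbering $\lambda_1=0,\lambda_2,\dots,\lambda_{n_0}$ of the small eigenvalues of $P_h$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $j$, we have $\lambda_j=h\Lambda_j\,(1+O(\varepsilon_h))$.
\item For $j\geq2$, we have $\lambda_j=h\,\e^{-2S_j/h}z_j(h)$, where $S_j>0$ depends only on $V$ and $z_j(h)$ has a positive limit.
\item If $V$ is generic, the non zero small eigenvalues are
$$\lambda(\m,h)=h\,\e^{-2S(\m)/h}\,\frac{D_\m^{1/2}}{2\pi}B_h(\m),\qquad \m\neq\underline\m,$$
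where $B_h(\m)\to\sum_{\s\in\mathbf j(\m)}D_\s^{-1/2}\alpha_\s$.
\item If Hypothesis \ref{hexp} also holds, then $\varepsilon_h=O(h^\infty)$, and $\alpha_\s(h)$, $z_j(h)$ and $B_h(\m)$ have classical expansions with real coefficients.
\end{enumerate}
\end{thm}

By the min-max principle, replacing $\alpha_\s(h)$ with $\alpha_\s$ in \eqref{graph} multiplies each $\Lambda_j$ by $1+o(1)$. So at leading order the collisions enter only through the numbers $\alpha_\s$. These can often be computed.

\begin{prop}\label{explicit}
Write $\omega=\omega_\s$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Q_\s=b^*\cdot Mb$, where $M$ is a real matrix with positive definite symmetric part, then $\alpha_\s$ is the only positive root of $\det(\alpha^2+\alpha M+\mathcal V_\s)=0$.
\item If $Q_\s=\varphi(N)$ with $\varphi$ as in \textup{(C)}, then
$$\alpha_\s=\cfrac{\omega^2}{\varphi(1)+\cfrac{1\cdot2\,\omega^2}{\varphi(2)+\cfrac{2\cdot3\,\omega^2}{\varphi(3)+\dotsb}}}\ .$$
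\item If $Q_\s=\gamma(1-\Pi_1)$ with $\gamma>0$, then $\displaystyle\alpha_\s=\omega^2\int_0^\infty\frac{\e^{-\gamma t}}{\cosh^2(\omega t)}\,\D t$.
\end{enumerate}
\end{prop}

For class (A) and generic $V$, Theorem \ref{main} and item (i) give back the main theorem of \cite{No1}. Item (iii) with $\gamma=1$ is a simpler expression of the prefactor which appears in \cite{No2} as a double integral.

Formula \eqref{alpha} is a version of the reactive flux formula of chemical physics \cite{Ch}. In that literature, general collision models were studied formally in \cite{SW}, and the passage over a parabolic barrier was solved for the BGK model in \cite{Sh}. The use of Hermite expansions and continued fractions is also classical there \cite{Ri}. Graph Laplacians were used for the Witten Laplacian in \cite{Mi,MZ}.

Section \ref{secral} contains two consequences for the evolution. Let $\Pro_1$ be the orthogonal projection on $\Ker P_h=\C\mathcal M_h$.

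\begin{cor}\label{ral}
Under the assumptions of Theorem \ref{main}, for $h$ small and all $t\geq0$,
$$\|\e^{-tP_h/h}-\Pro_1\|\leq C\e^{-t(1-C\varepsilon_h)\re\lambda_2/h}.$$
\end{cor}

The second one says that, after an initial layer, the solution follows the Markov chain generated by $-\mathcal L_h$. This holds at all times, including during the transitions between metastable states. Let $\mathcal I:\ell^2(w)\to L^2(\R^{2d})$ be the isometry
$$\mathcal I\zeta=(2\pi h)^{-d/4}\sum_\m\zeta(\m)\chi_\m\mathcal M_h .$$

\begin{cor}\label{meta}
Under the assumptions of Theorem \ref{main}, for $h$ small and all $t\geq0$,
$$\|\e^{-tP_h/h}-\mathcal I\e^{-t\mathcal L_h}\mathcal I^*\|\leq C(\varepsilon_h+\e^{-ct}).$$
\end{cor}

Without Hypothesis \ref{hexp} we give no rate for $\varepsilon_h$. Collision operators that also conserve momentum or energy are excluded by Hypothesis \ref{hQ} and are not treated here.

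\section{Rough description of the small spectrum}\label{secrough}

We work with $L=P_h/h$, $X=X_0^h/h$ and $A=Q_h/h$. Let
$$a=h^{-1/2}(h\partial_x+\partial_xV/2),\qquad\Delta=a^*\cdot a .$$
Thus $h\Delta$ is the Witten Laplacian of $V/2$. It is essentially self-adjoint on $\Sch(\R^d)$. One checks that
$$X=b^*\cdot a-a^*\cdot b,\qquad[b_i,b_j^*]=\delta_{ij},\qquad[a_i,a_j]=0,\qquad[a_i,a_j^*]=\partial^2_{ij}V.$$
For $g:\R^d\to\C^d$ we write $\|a\otimes g\|^2=\sum_{i,j}\|a_jg_i\|^2$. The commutation relations give Bochner's identity
\begin{equation}\label{bochner}
\|a\otimes af\|^2=\|\Delta f\|^2-\langle(\Hess V)af,af\rangle,
\end{equation}
first on $\Sch$ and then on the domain of $\Delta$.

We identify $f\in L^2(\R^d_x)$ with $f\mu_h\in\Ran\Pi_h$. The map
$$\iota g=\sum_jg_j\,b_j^*\mu_h=h^{-1/2}(v\cdot g)\mu_h$$
is unitary from $L^2(\R^d_x;\C^d)$ onto $\Ran\Pi_h'$, and $Xf=\iota(af)$.

\subsection{Hypocoercivity}
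The results of this subsection will be applied both to $L$ and to the operators $P_\s$. We therefore fix $h>0$ and only assume the following: $V$ is smooth, its derivatives of order at least $2$ are bounded, $\|\Hess V\|\leq C_0$, Hypothesis \ref{hQ} holds for this value of $h$, and for some $c_0>0$ the projection $\Pro=\mathbf 1_{[0,c_0)}(\Delta)$ has a finite dimensional range $F\subset\Sch$. The case $F=\{0\}$ is allowed. We regard $F$ as a subspace of $L^2(\R^{2d})$, and also write $\Pro$ for the orthogonal projection of $L^2(\R^{2d})$ on $F$.

Define $K:F\to F^\perp$ by $Kf=\iota(af)$. By item a) of Hypothesis \ref{hQ}, we have $Lf=Kf$ and $\langle Lu,f\rangle=-\langle u,Kf\rangle$ for $f\in F$ and $u\in D(L)$. Hence, on $F\oplus F^\perp$,
\begin{equation}\label{block}
L=\begin{pmatrix}0&-K^*\\K&\hat L\end{pmatrix},\qquad\hat L=(1-\Pro)L|_{D(L)\cap F^\perp}.
\end{equation}
The off-diagonal part is bounded and skew-adjoint. So $\hat L$ is maximal accretive on $F^\perp$, with core $\Sch\cap F^\perp$. It commutes with complex conjugation.

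The next proof is the modified norm argument of \cite{He,DMS}. It was used on the orthogonal complement of a family of quasimodes in \cite{Ro1,No1,De}.

\begin{prop}\label{hypoco}
There is $c>0$, depending only on $c_0$ and $C_0$, such that $\|\e^{-t\hat L}\|\leq2\e^{-3ct}$ for $t\geq0$. In particular $\|\hat L^{-1}\|\leq1/c$.
\end{prop}

\begin{proof}
For $u\in\Sch$, set $u_\perp=(1-\Pi_h)u$ and
$$u_0=\int u\,\mu_h\,\D v,\qquad u_{1,i}=\int(b_iu)\mu_h\,\D v,\qquad u_{2,ij}=\int(b_ib_ju)\mu_h\,\D v .$$
Then $\|u_1\|=\|\Pi_h'u\|\leq\|u_\perp\|$ and $\|u_2\|\leq\sqrt2\|u_\perp\|$. The expression of $X$ and item a) give
$$(Lu)_0=-a^*\cdot u_1,\qquad(Lu)_{1,i}=a_iu_0-\sum_ja_j^*u_{2,ij}+(Au_\perp)_{1,i}.$$
By item c), it follows that
\begin{equation}\label{moment}
\big|\langle(Lu)_1,g\rangle-\langle au_0,g\rangle\big|\leq\|u_\perp\|\big(\sqrt2\,\|a\otimes g\|+C_0\|g\|\big)
\end{equation}
whenever the right-hand side is finite.

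Let $R=\Delta^{-1}(1-\Pro)$ on $L^2(\R^d_x)$. We have $\|aR\|\leq c_0^{-1/2}$ and $\|aRa^*\|\leq1$. By \eqref{bochner}, $\|a\otimes aRf\|\leq C\|f\|$. For $\epsilon$ small, the quadratic form
$$\mathcal E(u)=\|u\|^2+2\epsilon\re\langle u_1,aRu_0\rangle$$
lies between $\frac12\|u\|^2$ and $2\|u\|^2$. Along a solution of $\partial_tu=-\hat Lu$ with values in $D(\hat L)$, its derivative is $-2\mathcal D(u)$, where
$$\mathcal D(u)=\re\langle Lu,u\rangle+\epsilon\re\langle(Lu)_1,aRu_0\rangle+\epsilon\re\langle u_1,aR(Lu)_0\rangle .$$
Let $u\in\Sch\cap F^\perp$, so that $\langle au_0,aRu_0\rangle=\|u_0\|^2$. We use item b) for the first term, \eqref{moment} with $g=aRu_0$ for the second, and $\|aRa^*\|\leq1$ for the third. This gives
$$\mathcal D(u)\geq(C_0^{-1}-\epsilon)\|u_\perp\|^2+\epsilon\|u_0\|^2-C\epsilon\|u_\perp\|\|u_0\|\geq\frac\epsilon2\|u\|^2$$
if $\epsilon$ is small in terms of $c_0$ and $C_0$. The inequality extends to $D(\hat L)$ by density. Hence $\partial_t\mathcal E\leq-\frac\epsilon2\mathcal E$, and we can take $c=\epsilon/12$.
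\end{proof}

\begin{lem}\label{positive}
Let $g\in\Sch(\R^d;\C^d)$ satisfy $a^*\cdot g\in F$ and $\|a\otimes g\|\leq C_1\|g\|$. Then $\re\langle\hat L^{-1}\iota g,\iota g\rangle\geq\|g\|^2/C$, where $C$ depends only on $C_0$ and $C_1$.
\end{lem}

\begin{proof}
For $u\in\Sch\cap F^\perp$ we have $\langle au_0,g\rangle=0$. So \eqref{moment} gives $|\langle\hat Lu,\iota g\rangle|\leq C\|u_\perp\|\|g\|$, and this extends to $D(\hat L)$. For $u=\hat L^{-1}\iota g$ we get $\|g\|\leq C\|u_\perp\|$. On the other hand, $\re\langle u,\iota g\rangle=\re\langle Lu,u\rangle\geq C_0^{-1}\|u_\perp\|^2$.
\end{proof}

\subsection{Resolvent estimates and reduction to finite dimension}
From now on we assume Hypotheses \ref{hV} and \ref{hQ}. Set $\Delta^{(0)}=\Delta$, and let $\Delta^{(1)}=\Delta+\Hess V$ act on $L^2(\R^d;\C^d)$. Then $h\Delta^{(1)}$ is the Witten Laplacian on $1$-forms, and $a\Delta^{(0)}=\Delta^{(1)}a$ on $\Sch$. We use the following classical result; see \cite{HS}, and \cite{HKN} for the case of $\R^d$.

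\begin{thm}[Helffer--Sj\"ostrand]\label{witten}
There is $c_0>0$ such that, for $h$ small and $k\in\{0,1\}$, the space $F^{(k)}=\Ran\mathbf 1_{[0,c_0)}(\Delta^{(k)})$ has dimension $\#\U^{(k)}$, and $\Delta^{(k)}=O(\expo)$ on $F^{(k)}$.
\end{thm}

These spaces are contained in $\Sch$, by Agmon estimates and elliptic regularity. So the previous subsection applies with $F=F^{(0)}$, with constants independent of $h$. Since $K^*K=\Delta|_F$, and by the intertwining relation,
\begin{equation}\label{K}
\|K\|=O(\expo),\qquad\Ker K=\C\mathcal M_h,\qquad aF\subset F^{(1)}.
\end{equation}

We now put \eqref{block} in triangular form. This is a variant of the Schur complement method. At fixed temperature, that method was applied to kinetic equations in \cite{BFLS}, with $\Ran\Pi_h$ in place of $F$.

\begin{prop}\label{reduction}
For $h$ small, there is a bounded operator $Z=\hat L^{-1}+O(\|K\|^2)$ on $F^\perp$, with range in $D(\hat L)$, such that
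$$W^{-1}LW=\begin{pmatrix}T&-K^*\\0&\tilde L\end{pmatrix},\qquad\text{where}\quad W=\begin{pmatrix}1&0\\-ZK&1\end{pmatrix},$$
$T=K^*ZK$ and $\tilde L=\hat L-ZKK^*$. Moreover $\|\e^{-t\tilde L}\|\leq2\e^{-2ct}$, and
\begin{equation}\label{Tpos}
\re\langle Tf,f\rangle\geq\|af\|^2/C,\qquad f\in F.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{K} and Proposition \ref{hypoco}, the map $Z\mapsto\hat L^{-1}(1+ZKK^*Z)$ is a contraction of the ball $\{\|Z\|\leq2/c\}$. Its fixed point has range in $D(\hat L)$, so $W^{\pm1}$ preserve $D(L)$. The lower left entry of $W^{-1}LW$ is $(1+ZKK^*Z-\hat LZ)K=0$, and the other entries are as stated. The semigroup bound holds because $\tilde L-\hat L=O(\|K\|^2)$.

For $f\in F$, the form $g=af$ satisfies $a^*\cdot g=\Delta f\in F$. By \eqref{bochner}, $\|a\otimes g\|^2\leq(c_0+C_0)\|g\|^2$. Lemma \ref{positive} and the estimate on $Z-\hat L^{-1}$ now give \eqref{Tpos}.
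\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
The resolvent $(\tilde L-z)^{-1}$ is holomorphic and $O(1)$ for $\re z\leq c$. So in this half-plane the spectrum of $L$ is that of $T$, with the same algebraic multiplicities. Since $T$ and $W-1$ are exponentially small, $(L-z)^{-1}=O(1)$ there if $|z|\geq\tilde c$. Finally, $T\mathcal M_h=0$ and the range of $T$ lies in
$$F'=\Ran K^*=F\cap\mathcal M_h^\perp .$$
By \eqref{Tpos}, the eigenvalues of $T|_{F'}$ have positive real part.
\end{proof}

\section{Quasimodes for the Witten Laplacians}\label{secquasi}

The collision operator plays no role in this section.

\subsection{General form}
We take $r$ so small that the closed balls of radius $r$ around the critical points are disjoint. For $\m\in\U^{(0)}$, set
$$\psi_\m=(2\pi h)^{-d/4}w_\m^{-1/2}\chi_\m\e^{-V/2h}.$$
For $\s\in\U^{(1)}$, the WKB construction of \cite{HS} (see also \cite[Chapter 3]{DS}) provides a $1$-form
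\begin{equation}\label{wkb}
\psi_\s(x)=(2\pi h)^{-d/4}D_\s^{1/4}\,\theta_\s(x,h)\,\e^{-\phi_\s(x)/h}
\end{equation}
with the following properties. The amplitude is $\R^d$-valued, is supported in a fixed compact subset of $B(\s,r)$, has a classical expansion in $\mathcal C^\infty$, and satisfies $\theta_\s(\s,h)=\xi_\s+O(h)$. The phase is smooth, and on $B(\s,r)$
$$\phi_\s(x)=\tfrac14|\mathcal V_\s|(x-\s)\cdot(x-\s)+O(|x-\s|^3),\qquad\phi_\s(x)\geq|x-\s|^2/C.$$
Finally, for $k\in\{0,1\}$ and $\cc\in\U^{(k)}$, we have $\|\psi_\cc\|=1$ and $\Delta^{(k)}\psi_\cc=O(h^\infty)$ in $\mathcal C^\infty$. For $k=0$ this is clear from the definition.

\begin{lem}\label{basis}
Let $k\in\{0,1\}$. Each $\psi_\cc$, $\cc\in\U^{(k)}$, is at distance $O(h^\infty)$ from $F^{(k)}$. For $g\in F^{(k)}$,
$$g=\sum_{\cc\in\U^{(k)}}\langle g,\psi_\cc\rangle\psi_\cc+O(h^\infty)\|g\|,$$
both in $L^2$ and uniformly on compact sets.
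\end{lem}

\begin{proof}
Let $\rho_\cc$ be the component of $\psi_\cc$ orthogonal to $F^{(k)}$. By the spectral theorem, $\|(\Delta^{(k)})^j\rho_\cc\|=O(h^\infty)$ for every $j\geq0$. Interior elliptic estimates and the Sobolev embedding only lose a fixed power of $h$, so $\rho_\cc=O(h^\infty)$ uniformly on compact sets as well. The $\psi_\cc$ are orthonormal. By Theorem \ref{witten}, the functions $\psi_\cc-\rho_\cc$ therefore form a basis of $F^{(k)}$ whose Gram matrix is $\mathrm{Id}+O(h^\infty)$. It remains to expand $g$ in this basis.
\end{proof}

\subsection{Action of the operator $a$}
As in \cite{HS,HKN}, we need to understand the map $a:F\to F^{(1)}$. We do so by integrating along paths through the saddle points, an idea that goes back to \cite{HS}. If $F$ is parametrized by point values at the minima, this requires no labeling. Define $J:F\to\ell^2(w)$ by
$$Jf(\m)=(2\pi h)^{d/4}\,\e^{V(\m)/2h}f(\m).$$

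\begin{prop}\label{period}
The map $J$ is invertible, and
\begin{equation}\label{J}
J^*J=1+O(h^\infty),\qquad J\Pro=\mathcal I^*+O(h^\infty),\qquad J^{-1}=\mathcal I+O(h^\infty).
\end{equation}
For each $\s\in\U^{(1)}$ there is a real function $I_\s(h)$, having a classical expansion with first term $\sqrt{2\pi}\,D_\s^{1/4}/\omega_\s$, such that for all $f\in F$
\begin{equation}\label{per}
\langle af,\psi_\s\rangle=I_\s^{-1}\e^{-V(\s)/2h}\,\delta(Jf)(\s)+O(h^\infty)\|af\|.
\end{equation}
\end{prop}

\begin{proof}
We have $w_\m^{1/2}Jf(\m)=f(\m)/\psi_\m(\m)$, and $\psi_\m(\m)$ is of order $h^{-d/4}$. By Lemma \ref{basis},
$$w_\m^{1/2}Jf(\m)=\langle f,\psi_\m\rangle+O(h^\infty)\|f\|.$$
Since $\mathcal I\zeta=\sum w_\m^{1/2}\zeta(\m)\psi_\m\mu_h$, this means that $J=\mathcal I^*|_F+O(h^\infty)$. The same lemma gives $\mathcal I\mathcal I^*=\Pro+O(h^\infty)$. As $\dim F=n_0$, \eqref{J} follows.

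Let $\Gamma_\s$ be a piecewise smooth path from $\m_-(\s)$ to $\m_+(\s)$, made of the segment $\{\s+t\xi_\s;\ |t|\leq r\}$ and of two paths contained in $\{V<V(\s)\}$. Since $\partial_x(\e^{V/2h}f)=h^{-1/2}\e^{V/2h}af$, we have
$$\e^{-V(\s)/2h}\,\delta(Jf)(\s)=(2\pi h)^{d/4}h^{-1/2}\int_{\Gamma_\s}\e^{(V-V(\s))/2h}\,af\cdot\D x .$$
We apply Lemma \ref{basis} to $af\in F^{(1)}$. The exponential weight is at most $1$ on $\Gamma_\s$, so the remainder contributes $O(h^\infty)\|af\|$. Outside the segment the weight is exponentially small. On the segment, $\psi_{\s'}$ vanishes for $\s'\neq\s$. The right-hand side is thus $I_\s\langle af,\psi_\s\rangle+O(h^\infty)\|af\|$, where
$$I_\s=D_\s^{1/4}h^{-1/2}\int_{-r}^r\theta_\s(\s+t\xi_\s,h)\cdot\xi_\s\;\e^{-\Phi(t)/h}\,\D t$$
and
$$\Phi(t)=\phi_\s(\s+t\xi_\s)+\tfrac12\big(V(\s)-V(\s+t\xi_\s)\big)=\tfrac12\omega_\s^2t^2+O(t^3).$$
Laplace's method gives the expansion of $I_\s$.
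\end{proof}

The error in \eqref{per} is relative to $\|af\|$ and not to $\|f\|$. This is what allows us to treat all the exponential scales at once.

\section{The model equation at a saddle point}\label{secmodel}

We now also assume Hypothesis \ref{hlim}. In view of \eqref{K} and Proposition \ref{reduction}, we have to compute the real and uniformly bounded numbers
$$G_{\s,\s'}=\langle\hat L^{-1}\iota\psi_\s,\iota\psi_{\s'}\rangle,\qquad\s,\s'\in\U^{(1)}.$$

Fix $\s$. Choose orthonormal coordinates in which $\xi_\s$ is the first basis vector and $\mathcal V_\s=\mathrm{diag}(-\omega_1^2,\omega_2^2,\dots,\omega_d^2)$, with $\omega_j>0$ and $\omega_1=\omega_\s$. Let $c_j=\omega_j^{-1}\partial_{x_j}+\omega_jx_j/2$, so that $[c_i,c_j^*]=\delta_{ij}$. For $h=1$ and the potential $\frac12\mathcal V_\s x\cdot x$, we have $a_1=-\omega_1c_1^*$ and $a_j=\omega_jc_j$ for $j\geq2$. Therefore
\begin{equation}\label{Xs}
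X_\s=\omega_1(c_1b_1-c_1^*b_1^*)+\sum_{j\geq2}\omega_j(b_j^*c_j-c_j^*b_j).
\end{equation}

\subsection{Solving at leading order}

\begin{lem}\label{modelinv}
The operator $P_\s$ is invertible and $\alpha_\s>0$.
\end{lem}

\begin{proof}
Passing to the limit, we see that $Q_\s$ satisfies Hypothesis \ref{hQ} for $h=1$ and the potential $\frac12\mathcal V_\s x\cdot x$. For this potential, $\Delta\geq\omega_1^2c_1c_1^*\geq\omega_1^2$. So Proposition \ref{hypoco} applies with $F=\{0\}$ and $\hat L=P_\s$. Moreover $e_\s=\iota(\Omega\,\xi_\s)$, where the Gaussian $\Omega$ is annihilated by all the $c_j$. Hence $a^*\cdot(\Omega\,\xi_\s)=-\omega_1c_1\Omega=0$. Lemma \ref{positive} shows that the real number $\alpha_\s$ is positive.
\end{proof}

Taylor's formula in \eqref{wkb} gives, for every $n$,
\begin{equation}\label{expe}
U_\s^{-1}\iota\psi_\s=\sum_{k<n}h^{k/2}e_{\s,k}+O_{L^2}(h^{n/2}).
\end{equation}
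Here $e_{\s,0}=e_\s$, each $e_{\s,k}$ is a polynomial times a Gaussian, and $\mathcal Re_{\s,k}=(-1)^{k+1}e_{\s,k}$. Similarly
\begin{equation}\label{expX}
U_\s^{-1}XU_\s=v\cdot\partial_x-h^{-1/2}(\partial_xV)(\s+\sqrt hx)\cdot\partial_v
\end{equation}
has an expansion as in item a) of Hypothesis \ref{hexp}, with first term $X_\s$.

\begin{prop}\label{Glim}
As $h\to0$, we have $G_{\s,\s}\to\alpha_\s/\omega_\s^2$, and $G_{\s,\s'}\to0$ for $\s'\neq\s$.
\end{prop}

\begin{proof}
Let $\phi\in\Sch$. By \eqref{block}, $\hat L(1-\Pro)U_\s\phi=(1-\Pro)LU_\s\phi-K\Pro U_\s\phi$. Since $\iota\psi_\s$ and $\iota\psi_{\s'}$ belong to $F^\perp$, Proposition \ref{hypoco} gives
\begin{equation}\label{compare}
\big|G_{\s,\s'}-\langle U_\s\phi,\iota\psi_{\s'}\rangle\big|\leq c^{-1}\big(\|LU_\s\phi-\iota\psi_\s\|+\|K\|\|\phi\|\big).
\end{equation}
If $\s'\neq\s$, then $\langle U_\s\phi,\iota\psi_{\s'}\rangle=O(h^\infty)$, because $\psi_{\s'}$ vanishes near $\s$. By \eqref{expe}, \eqref{expX} and Hypothesis \ref{hlim}, we obtain
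$$\limsup_{h\to0}\big|G_{\s,\s'}-\delta_{\s,\s'}\langle\phi,e_\s\rangle\big|\leq c^{-1}\|P_\s\phi-e_\s\|.$$
As $\Sch$ is a core for $P_\s$, we can let $\phi$ tend to $P_\s^{-1}e_\s$ in the graph norm.
\end{proof}

\subsection{Solving at higher orders}
In this subsection we assume Hypothesis \ref{hexp}.

\begin{lem}\label{schwartz}
We have $P_\s^{-1}\Sch\subset\Sch$.
\end{lem}

\begin{proof}
Let $\mathcal N=1+\sum c_j^*c_j+N$, so that $\Sch=\bigcap_nD(\mathcal N^n)$. Fix $n$. For $R\geq1$, let $\rho(t)=\min(t,R)^n$. Uniformly in $R$, we have $|\rho(t\pm2)-\rho(t)|\leq C_n\rho(t)/t$ when $t\geq1$ and $t\pm2\geq1$.

The bounded operator $\rho=\rho(\mathcal N)$ preserves $\Sch$. It commutes with $Q_\s$ and with the terms $j\geq2$ in \eqref{Xs}. The operators $c_1b_1$ and $c_1^*b_1^*$ shift $\mathcal N$ by $\mp2$, and they send $u$ to vectors of norm at most $\|\mathcal N^{1/2}(1+N)^{1/2}u\|$. Hence, for $u\in\Sch$,
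$$\|[P_\s,\rho]u\|\leq C_n\|\mathcal N^{-1/2}(1+N)^{1/2}\rho u\|.$$
Lemma \ref{modelinv} and the inequality $\re Q_\s\geq\varphi(N)$ give $\|(1+\varphi(N))^{1/2}u\|\leq C\|P_\s u\|$. Applying this to $\rho u$, we get
$$\|(1+\varphi(N))^{1/2}\rho u\|\leq C\|\rho P_\s u\|+C_n\|\mathcal N^{-1/2}(1+N)^{1/2}\rho u\|.$$
A point $(k,t)$ of the joint spectrum of $(N,\mathcal N)$ satisfies $1+k\leq t$. Since $\varphi\to+\infty$, the quotient $(1+k)/\big(t(1+\varphi(k))\big)$ tends to $0$ as $t\to\infty$, uniformly in such $k$. So the last term is at most half the left-hand side plus $C_n'\|u\|$, where $C_n'$ does not depend on $R$. Therefore
$$\|\rho u\|\leq C_n''(\|\rho P_\s u\|+\|u\|).$$
This extends to $u\in D(P_\s)$ because $\rho$ is bounded. If $P_\s u\in\Sch$, letting $R\to\infty$ shows that $u\in D(\mathcal N^n)$.
\end{proof}

\begin{prop}\label{Gexp}
The function $G_{\s,\s}$ has a classical expansion, and $G_{\s,\s'}=O(h^\infty)$ for $\s'\neq\s$.
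\end{prop}

\begin{proof}
On $\Sch$, the operator $U_\s^{-1}LU_\s$ has an expansion $\sum h^{k/2}P_{\s,k}$, where $P_{\s,0}=P_\s$, each $P_{\s,k}$ preserves $\Sch$, and $\mathcal RP_{\s,k}=(-1)^kP_{\s,k}\mathcal R$. Define by induction
$$u_k=P_\s^{-1}\Big(e_{\s,k}-\sum_{j=1}^kP_{\s,j}u_{k-j}\Big).$$
By Lemma \ref{schwartz}, $u_k\in\Sch$. Moreover $\mathcal Ru_k=(-1)^{k+1}u_k$. For $\phi=\sum_{k<n}h^{k/2}u_k$, the right-hand side of \eqref{compare} is $O(h^{n/2})$. Thus $G_{\s,\s'}=O(h^{n/2})$ if $\s'\neq\s$, and
$$G_{\s,\s}=\sum_{j+k<n}h^{(j+k)/2}\langle u_j,e_{\s,k}\rangle+O(h^{n/2}).$$
The terms with $j+k$ odd vanish by parity.
\end{proof}

\subsection{Explicit solutions}

\begin{proof}[Proof of Proposition \ref{explicit}]
(i) We use the error function solution of Kramers \cite{Kr}, which also underlies the quasimodes of \cite{LM,BLM,No1}. The determinant is negative at $\alpha=0$ and positive for large $\alpha$, so it has a positive root. Let $\alpha$ be any such root. It is enough to show that $\alpha=\alpha_\s$.

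Choose a real vector $\nu_2$ with $(\alpha^2+\alpha M+\mathcal V_\s)\nu_2=0$ and $M\nu_2\cdot\nu_2=\alpha$. Set $\nu_1=\mathcal V_\s\nu_2/\alpha$, so that $\nu_1+M\nu_2=-\alpha\nu_2$. (These are the equations satisfied by the vector $\nu^\s$ of \cite{No1}.) Write $\nu=(\nu_1,\nu_2)$, $z=(x,v)$, $\mathcal H=\mathrm{diag}(\mathcal V_\s,\mathrm{Id})$ and $\Theta(t)=\int_0^t\e^{-s^2/2}\D s$. The differential operator $X_\s+Q_\s$ sends $\Theta(\nu\cdot z)\e^{-\mathcal Hz\cdot z/4}$ to
$$\big(v\cdot\nu_1-x\cdot\mathcal V_\s\nu_2+v\cdot M\nu_2+\alpha\,\nu\cdot z\big)\Theta'(\nu\cdot z)\e^{-\mathcal Hz\cdot z/4}=0 .$$

We also have $\mathcal H^{-1}\nu\cdot\nu=\nu_1\cdot\nu_2/\alpha+|\nu_2|^2=-1$. This forces the first coordinate of $\nu_1$ to satisfy $|\nu_{1,1}|\geq\omega$, and we choose the sign of $\nu$ so that $\nu_{1,1}\geq\omega$. Let $\nu^0=(\omega\xi_\s,0)$ and $\nu^t=(1-t)\nu^0+t\nu$. Then $\mathcal H^{-1}\nu^0\cdot\nu^0=-1$ and $\mathcal H^{-1}\nu^0\cdot\nu\leq-1$, so $\mathcal H^{-1}\nu^t\cdot\nu^t\leq-1$ for $t\in[0,1]$. The matrix $\mathcal H_t=\mathcal H+2\nu^t\otimes\nu^t$ has at most one non positive eigenvalue, and its determinant $(1+2\mathcal H^{-1}\nu^t\cdot\nu^t)\det\mathcal H$ is positive. It is therefore positive definite. Consequently
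$$u=\big(\Theta(\omega x_1)-\Theta(\nu\cdot z)\big)\e^{-\mathcal Hz\cdot z/4}=(\nu^0-\nu)\cdot z\int_0^1\e^{-\mathcal H_tz\cdot z/4}\,\D t$$
belongs to $\Sch$, and
$$P_\s u=\omega v_1\e^{-\mathcal H_0z\cdot z/4}=\omega(2\pi)^{d/2}D_\s^{-1/4}e_\s .$$
Hence $\alpha_\s=(2\pi)^{-d}D_\s^{1/2}\langle u,P_\s u\rangle$. We integrate by parts in $v_1$, and then integrate first in $x_1$:
$$\langle u,P_\s u\rangle=-\omega\nu_{2,1}\int\e^{-\frac12\left((\nu\cdot z)^2+\sum_{j\geq2}\omega_j^2x_j^2+v^2\right)}\D z=-\omega^2\,\frac{\nu_{2,1}}{\nu_{1,1}}\,(2\pi)^dD_\s^{-1/2}.$$
Since $\alpha\nu_{1,1}=-\omega^2\nu_{2,1}$, we find $\alpha_\s=\alpha$.

(ii) For $k\geq1$, let $f_k$ be the normalization of $(c_1^*b_1^*)^{k-1}e_\s$, and let $\beta_k=\omega\sqrt{k(k+1)}$, with $\beta_0=0$. The $f_k$ are orthonormal and $Nf_k=kf_k$. By \eqref{Xs}, $X_\s f_k=\beta_{k-1}f_{k-1}-\beta_kf_{k+1}$. So $y_k=\langle P_\s^{-1}e_\s,f_k\rangle$ is a real $\ell^2$ solution of
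\begin{equation}\label{rec}
\varphi(k)y_k+\beta_ky_{k+1}-\beta_{k-1}y_{k-1}=\delta_{k,1},\qquad k\geq1,
\end{equation}
and $\alpha_\s=\omega^2y_1$. There is only one such solution. Indeed, the difference $y$ of two of them satisfies $\sum_{k\leq n}\varphi(k)y_k^2=-\beta_ny_ny_{n+1}$, and the right-hand side tends to $0$ along a subsequence because $\sum1/\beta_n=\infty$.

Now solve the first $n$ equations of \eqref{rec} with $y_{n+1}=0$. This solution satisfies $\sum\varphi(k)y_k^2=y_1$, so it is bounded in $\ell^2$ uniformly in $n$. By uniqueness, it converges weakly to the solution of \eqref{rec}. Eliminating $y_n,\dots,y_2$ shows that, for the truncated system, $\omega^2y_1$ is the $n$-th convergent of the continued fraction.

(iii) The functions $Y_k(t)=\sqrt k\,\tanh^{k-1}(\omega t)\cosh^{-2}(\omega t)$ satisfy $\sum Y_k^2=1$, $Y_k(0)=\delta_{k,1}$ and $Y_k'=\beta_{k-1}Y_{k-1}-\beta_kY_{k+1}$. So $y_k=\int_0^\infty\e^{-\gamma t}Y_k(t)\,\D t$ is the $\ell^2$ solution of \eqref{rec} for $\varphi(k)=\gamma$.
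\end{proof}

\section{Computation of the small eigenvalues}\label{secvp}

We define the functions in Theorem \ref{main} by
$$\alpha_\s(h)=2\pi D_\s^{1/2}I_\s^{-2}G_{\s,\s},\qquad\varepsilon_h=\varepsilon_h'+\sum_{\s\neq\s'}|G_{\s,\s'}|.$$
Here $\varepsilon_h'=O(h^\infty)$ is a positive function that dominates the finitely many $O(h^\infty)$ remainders met below. Propositions \ref{period} and \ref{Glim} show that $\alpha_\s(h)\to\alpha_\s$ and $\varepsilon_h\to0$. Under Hypothesis \ref{hexp}, Proposition \ref{Gexp} shows that $\alpha_\s(h)$ has a classical expansion and that $\varepsilon_h=O(h^\infty)$. The weights in \eqref{graph} are now
$$\kappa_\s=G_{\s,\s}I_\s^{-2}\e^{-V(\s)/h}.$$

\begin{prop}\label{forms}
Let $T_0=J^*\mathcal L_hJ$. Then $\Ker T_0=\C\mathcal M_h$ and, for $f,g\in F$,
$$|\langle(T-T_0)f,g\rangle|\leq C\varepsilon_h\|T_0^{1/2}f\|\,\|T_0^{1/2}g\|.$$
\end{prop}

\begin{proof}
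We have $\langle Tf,g\rangle=\langle Z\iota af,\iota ag\rangle$, with $af,ag\in F^{(1)}$. By Proposition \ref{reduction} and Lemma \ref{basis},
$$\langle Tf,g\rangle=\sum_{\s,\s'}G_{\s,\s'}\langle af,\psi_\s\rangle\overline{\langle ag,\psi_{\s'}\rangle}+O(h^\infty)\|af\|\|ag\|.$$
On the other hand, \eqref{per} gives
$$\langle T_0f,g\rangle=\sum_\s G_{\s,\s}\langle af,\psi_\s\rangle\overline{\langle ag,\psi_\s\rangle}+O(h^\infty)\|af\|\|ag\|.$$
The difference is $O(\varepsilon_h)\|af\|\|ag\|$. The numbers $G_{\s,\s}$ have positive limits. So the second formula and Lemma \ref{basis} also show that $C^{-1}\|af\|^2\leq\langle T_0f,f\rangle\leq C\|af\|^2$. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{modelinv}.

(i) The small eigenvalues of $P_h$ are those of $hT$. By Proposition \ref{forms} and Lemma \ref{relative}, the eigenvalues of $T$ are those of $T_0$ up to factors $1+O(\varepsilon_h)$. By \eqref{J} and the min-max principle, the eigenvalues of $T_0$ are $\Lambda_j(1+O(h^\infty))$.

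(ii) By Proposition \ref{forms}, the kernel of $\mathcal L_h$ has dimension one, so the graph is connected. We apply Lemma \ref{graphlem} to $\mathcal L_h$ and use (i). The exponents are positive by Theorem \ref{rough}.

(iii) Let $\zeta_\m$ be $w_\m^{-1/2}$ times the indicator function of $\U^{(0)}\cap E(\m)$. Since $\m$ is the only global minimum of $V$ on $E(\m)$, the function $\zeta_\m$ is exponentially close in $\ell^2(w)$ to $w_\m^{-1/2}\mathbf 1_{\{\m\}}$. So $(\zeta_\m)$ is a basis, orthonormal up to $O(\expo)$. The function $\zeta_{\underline\m}$ is constant.

Let $\m\neq\underline\m$ and $\s\in\U^{(1)}$. There are three cases.
\begin{itemize}
\item If $V(\s)<2\sigma(\m)$, the path $\Gamma_\s$ lies in a single component of $\{V<2\sigma(\m)\}$, so $\delta\zeta_\m(\s)=0$.
\item If $V(\s)=2\sigma(\m)$, then exactly one of $\m_\pm(\s)$ belongs to $E(\m)$ if and only if $\s\in\mathbf j(\m)$. So $|\delta\zeta_\m(\s)|=w_\m^{-1/2}\mathbf 1_{\mathbf j(\m)}(\s)$.
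\item If $V(\s)>2\sigma(\m)$, then $\kappa_\s$ is exponentially smaller than the weights of the edges in $\mathbf j(\m)$.
\end{itemize}
Set $\tilde\Lambda_\m=w_\m^{-1}\sum_{\s\in\mathbf j(\m)}\kappa_\s$. We have shown that, up to an error $O(\expo\tilde\Lambda_\m^{1/2})$, the vector $(\kappa_\s^{1/2}\delta\zeta_\m(\s))_\s$ is supported in $\mathbf j(\m)$ and has norm $\tilde\Lambda_\m^{1/2}$. The sets $\mathbf j(\m)$ are disjoint, so for $\zeta=\sum t_\m\zeta_\m$,
$$\langle\mathcal L_h\zeta,\zeta\rangle=\big(1+O(\expo)\big)\sum_{\m\neq\underline\m}\tilde\Lambda_\m|t_\m|^2 .$$
By the min-max principle, the non zero eigenvalues of $\mathcal L_h$ are $\tilde\Lambda_\m(1+O(\expo))$. We conclude with (i), \eqref{graph} and the expansion of $w_\m$.

(iv) Under Hypothesis \ref{hexp}, we saw that $\varepsilon_h=O(h^\infty)$ and that the real functions $\alpha_\s(h)$ have classical expansions. The statement on $z_j(h)$ follows from Lemma \ref{graphlem}. The one on $B_h(\m)$ follows from the formula for $\tilde\Lambda_\m$.
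\end{proof}

\section{Return to equilibrium and metastability}\label{secral}

By Proposition \ref{reduction},
\begin{equation}\label{sg}
\e^{-tL}=W\begin{pmatrix}\e^{-tT}&B_t\\0&\e^{-t\tilde L}\end{pmatrix}W^{-1},\qquad B_t=\int_0^t\e^{-(t-s)T}K^*\e^{-s\tilde L}\,\D s .
\end{equation}

\begin{proof}[Proof of Corollary \ref{ral}]
Each of the three factors in \eqref{sg} fixes $\mathcal M_h$ and preserves $\mathcal M_h^\perp=F'\oplus F^\perp$. So it is enough to estimate the middle factor on this space. By Proposition \ref{forms}, we have on $F'$
$$\re T\geq(1-C\varepsilon_h)T_0\geq\vartheta:=(1-C'\varepsilon_h)\Lambda_2 .$$
Hence $\|\e^{-tT}|_{F'}\|\leq\e^{-\vartheta t}$. Since $\Ran K^*=F'$ and $\vartheta\leq c$, the operators $B_t$ and $\e^{-t\tilde L}$ are $O(\e^{-\vartheta t})$ as well. Finally, $h\Lambda_2=(1+O(\varepsilon_h))\re\lambda_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{meta}]
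By \eqref{Tpos}, $\|\e^{-tT}\|\leq1$. So \eqref{sg} gives
$$\e^{-tL}=\e^{-tT}\Pro+O(\|K\|+\e^{-2ct}).$$
Lemma \ref{relative} gives $\e^{-tT}=\e^{-tT_0}+O(\varepsilon_h)$. Next, since $\mathcal L_hJ=(J^*)^{-1}T_0$, Duhamel's formula reads
$$J\e^{-tT_0}-\e^{-t\mathcal L_h}J=\int_0^t\e^{-(t-s)\mathcal L_h}\big((J^*)^{-1}-J\big)T_0\e^{-sT_0}\,\D s .$$
This is $O(h^\infty)$ uniformly in $t$, by \eqref{J} and because $\int_0^\infty\mathrm{tr}(T_0\e^{-sT_0})\,\D s\leq n_0$. Using \eqref{J} again, we obtain $\e^{-tT_0}\Pro=\mathcal I\e^{-t\mathcal L_h}\mathcal I^*+O(h^\infty)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{examples}}\label{appex}

We first deal with maximal accretivity, for $P_h$ and $P_\s$ at the same time.

\begin{lem}\label{core}
Fix $h>0$ and a smooth potential whose derivatives of order at least $2$ are bounded. Let $A$ be accretive on $\Sch$. The closure of $(X+A,\Sch)$ is maximal accretive in each of the following cases.
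\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A$ is the sum of a bounded operator and of the multiplication by a continuous, polynomially bounded function $\nu\geq0$.
\item $A$ acts on $v$ only, commutes with the spectral projections of $N$, and satisfies $\|Au\|\leq C\|(1+N)^nu\|$ for some $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector field $X$ is globally Lipschitz and divergence free, so it is skew-adjoint on its maximal domain. We have to show that any $g$ orthogonal to $(1+X+A)\Sch$ vanishes.

(1) By bounded perturbation, we may assume that $A=\nu$. Then $Xg=(1+\nu)g$ in the sense of distributions. Let $\chi\in\mathcal C_c^\infty(\R^{2d};[0,1])$ be equal to $1$ near $0$, and let $\chi_R=\chi(\cdot/R)$. The function $\chi_Rg$ is in the domain of $X$, so $\re\langle X(\chi_Rg),\chi_Rg\rangle=0$. This yields $\|\chi_Rg\|^2\leq\|(X\chi_R)g\|\|g\|$. The functions $X\chi_R$ are uniformly bounded and tend to $0$ pointwise as $R\to\infty$. Hence $g=0$.

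(2) Let $\mathcal N_0=1-\sum\partial_{x_j}^2+x^2+N$ and $R_\epsilon=(1+\epsilon\mathcal N_0)^{-n}$. The operators $X$ and $[X,\mathcal N_0]$ are polynomials of degree at most $2$ in $(x,v,\partial_x,\partial_v)$ with bounded coefficients. They are therefore bounded from $D(\mathcal N_0)$ to $L^2$. The identity
$$[X,(1+\epsilon\mathcal N_0)^{-1}]=-\epsilon(1+\epsilon\mathcal N_0)^{-1}[X,\mathcal N_0](1+\epsilon\mathcal N_0)^{-1}$$
then shows that $[X,R_\epsilon]$ is uniformly bounded and tends strongly to $0$ as $\epsilon\to0$. By density, $g$ is orthogonal to $(1+X+A)D(\mathcal N_0^n)$. Since $A$ commutes with $R_\epsilon$,
$$0=\re\langle(1+X+A)R_\epsilon^2g,g\rangle\geq\|R_\epsilon g\|^2+\re\langle[X,R_\epsilon]R_\epsilon g,g\rangle .$$
The right-hand side tends to $\|g\|^2$, so $g=0$.
\end{proof}

Every operator $Q_h$ or $Q_\s$ in Lemma \ref{examples} falls under one of these two cases; note that $Q_h$ is bounded in class (A). All of them commute with complex conjugation and satisfy item a) of Hypothesis \ref{hQ}. We check the remaining properties.

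\emph{Class} (A). We use the symbolic calculus of \cite[Chapter 4]{Zw}. For item b) we follow \cite[Lemma 2.1]{No1}. The self-adjoint operator $B=\mathrm{Op}_h(\langle(v,\eta)\rangle)$ is invertible for small $h$, and $B^2\leq C(1+h+H_0)$. G\aa rding's inequality gives $B\,\mathrm{Op}_h(M^h)B\geq1/C$. Hence $\mathrm{Op}_h(M^h)\geq C^{-1}(1+h+H_0)^{-1}$. Since $b_hH_0=(H_0+h)b_h$, we get
$$Q_h\geq C^{-1}H_0(1+H_0)^{-1}\geq\frac h{2C}(1-\Pi_h).$$
For item c), we have $\Pi_h'b_i^*=b_i^*\Pi_h$ and $[\mathrm{Op}_h(M^h_{ij}),b_j]=O(h^{1/2})$. Therefore
$$\Pi_h'A=\sum_{i,j}b_i^*\Pi_hb_j\,\mathrm{Op}_h(M^h_{ij})+O(h^{1/2})=O(1).$$
Finally,
$$U_\s^{-1}AU_\s=b^*\cdot\mathrm{Op}_1\big(M^h(\s+\sqrt hx,\sqrt hv,\sqrt h\eta)\big)b .$$
By Taylor's formula, the symbol equals $\sum_{k<n}h^{k/2}m_k+h^{n/2}r_n$. Here $m_0=M_0(\s,0,0)$, each $m_k$ is a polynomial in $(x,v,\eta)$ of parity $(-1)^k$, and all the derivatives of $r_n$ are $O(\langle(x,v,\eta)\rangle^n)$ uniformly in $h$. This gives Hypotheses \ref{hlim} and \ref{hexp}, with $\varphi(k)=k/C$.

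\emph{Classes} (B) \emph{and} (C). In both cases $A=\varphi_h(N)$, where $\varphi_h(k)$ is $\varrho(hk)/h$ or $\varphi(k)$. For $k\geq1$ and $h\leq1$ we have $C^{-1}\leq\varphi_h(k)\leq Ck^C$, which gives items b) and c). Hypothesis \ref{hlim} follows by dominated convergence. In class (C) the rescaled operator does not depend on $h$, so the statement on Hypothesis \ref{hexp} is clear. In class (B), if $\varrho$ is smooth on $[0,\delta]$, then
$$\varphi_h(k)=\sum_{j=1}^n\frac{\varrho^{(j)}(0)}{j!}h^{j-1}k^j+O(h^nk^{n+1+C})$$
uniformly in $k$. Since $\varrho'(0)>0$, Hypothesis \ref{hexp} follows.

\emph{Class} (D). Item b) is part of the assumptions. Item c) holds because $q(x)^*(v_j\mu_1)$ is bounded in $L^2(\R^d_v)$ uniformly in $x$. Finally, $U_\s^{-1}AU_\s=q(\s+\sqrt hx)$, so Hypothesis \ref{hlim} follows by dominated convergence.\qed

\section{Linear algebra lemmas}

\begin{lem}\label{relative}
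Let $T_0\geq0$ and $T$ be operators on a Hilbert space of dimension $n$. Let $0<\varepsilon\leq1/2$, and assume that
$$|\langle(T-T_0)f,g\rangle|\leq\varepsilon\|T_0^{1/2}f\|\,\|T_0^{1/2}g\|\qquad\text{for all }f,g.$$
If $t_1^0,\dots,t_n^0$ are the eigenvalues of $T_0$, then those of $T$ can be numbered so that $|t_j-t_j^0|\leq C_n\varepsilon t_j^0$. Moreover $\|\e^{-tT}-\e^{-tT_0}\|\leq\varepsilon$ for all $t\geq0$.
\end{lem}

\begin{proof}
We can write $T=T_0+T_0^{1/2}RT_0^{1/2}$ with $\|R\|\leq\varepsilon$. Suppose that $z$ lies outside all the discs $\{|z-t_j^0|\leq\varepsilon t_j^0\}$. Then $\|RT_0(T_0-z)^{-1}\|<1$, so for $\tau\in[0,1]$,
$$\det\big(T_0+\tau(T-T_0)-z\big)=\det(T_0-z)\det\big(1+\tau RT_0(T_0-z)^{-1}\big)\neq0 .$$
By continuity in $\tau$, each connected component of the union of the discs contains as many eigenvalues of $T$ as of $T_0$. Such a component is either $\{0\}$ or a chain of at most $n$ discs in which consecutive centers have ratio at most $(1+\varepsilon)/(1-\varepsilon)$. This proves the first statement.

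Since $\re T\geq T_0/2$, we have $\int_0^\infty\|T_0^{1/2}\e^{-sT}f\|^2\D s\leq\|f\|^2$. The same holds with $T_0$ in place of $T$. By Duhamel's formula and the Cauchy--Schwarz inequality,
$$|\langle(\e^{-tT}-\e^{-tT_0})f,g\rangle|\leq\varepsilon\int_0^t\|T_0^{1/2}\e^{-sT}f\|\,\|T_0^{1/2}\e^{-(t-s)T_0}g\|\,\D s\leq\varepsilon\|f\|\|g\|.$$
\end{proof}

\begin{lem}\label{graphlem}
Consider the operator defined by the quadratic form in \eqref{graph} on a finite connected graph, with weights $w_\m=p_\m(h)\e^{-V(\m)/h}$ and $\kappa_\s=p_\s(h)\e^{-V(\s)/h}$. Assume that the prefactors $p(h)=(p_\m(h),p_\s(h))_{\m,\s}$ have positive limits. Then each non zero eigenvalue has the form $\e^{-\theta/h}z(h)$, where $\theta$ does not depend on the prefactors and $z(h)$ has a positive limit. If $p(h)$ has a classical expansion, so does $z(h)$.
\end{lem}

\begin{proof}
We first treat $p$ as a parameter, in a compact neighborhood of $\lim p(h)$. Let $\ell_1\geq\dots\geq\ell_{n_0-1}>0$ be the non zero eigenvalues, and let $\Sigma_k$ be their $k$-th elementary symmetric function, with $\Sigma_0=1$. Let $\delta_{E,E'}$ be the submatrix of the incidence matrix $\delta$ associated with a set $E$ of edges and a set $E'$ of vertices. The Cauchy--Binet formula gives
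$$\Sigma_k=\sum_{\#E=\#E'=k}(\det\delta_{E,E'})^2\prod_{\s\in E}\kappa_\s\prod_{\m\in E'}w_\m^{-1}.$$
All the terms are non negative. Hence
$$\Sigma_k=\e^{-\gamma_k/h}\big(r_k(p)+O(\expo)\big),$$
where $\gamma_k$ does not depend on $p$ and $r_k$ is positive and real analytic. Since $\Sigma_k$ is comparable to $\ell_1\cdots\ell_k$, the eigenvalue $\ell_k$ is comparable to $\e^{-\theta_k/h}$, where $\theta_k=\gamma_k-\gamma_{k-1}$.

Let $k_0<k\leq k_1$ be a maximal range of indices on which $\theta_k$ takes a constant value $\theta$, and set $z_k=\e^{\theta/h}\ell_k$ on this range. Let $1\leq i\leq k_1-k_0$. In $\Sigma_{k_0+i}$, the products that omit an index $k\leq k_0$, or contain an index $k>k_1$, are exponentially negligible. So the $i$-th elementary symmetric function of the $z_k$ equals
$$r_{k_0+i}(p)/r_{k_0}(p)+O(\expo).$$
Thus $\prod_k(z-z_k)$ converges exponentially fast to a monic polynomial $R_p(z)$ whose coefficients are analytic in $p$. The roots of $R_p$ are real and positive; call them $z_k^0(p)$, in decreasing order. By H\"older continuity of the roots, $z_k=z_k^0(p)+O(\expo)$. By the min-max principle, $z_k$ is Lipschitz in $p$ uniformly in $h$, so $z_k^0$ is Lipschitz. Taking $p=p(h)$ proves the first statement.

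Now suppose that $p(h)=p_n(h)+O(h^n)$, where $p_n$ is a real polynomial. Then $z_k=z_k^0(p_n(h))+O(h^n)$. The polynomial $R_{p_n(t)}$ has coefficients analytic in $t$, and all its roots are real for small $t$ of either sign. By a theorem of Rellich \cite{Re}, the roots of such a polynomial can be chosen analytic near $t=0$. Their order does not change for small $t>0$. Hence $z_k$ has an expansion in integer powers of $h$ up to $O(h^n)$, for every $n$.
\end{proof}

\end{document}
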